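\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ISS{\operatorname{ISS}}
\newcommand\ord{\operatorname{ord}}
\newcommand\res{\operatorname{res}}
\newcommand\dv{\operatorname{div}}
\newcommand\df{\operatorname{def}}
\newcommand\St{\operatorname{St}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\F{\mathbb F}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cE{\mathcal E}
\newcommand\bA{\mathbf A}

\begin{document}

\title{Time-warping invariants of low degree determine a real time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial features of a time series that are invariant to time warping and translation are known to be the iterated sums of its increments. In practice only those of low degree can be computed. We ask which degree is needed to tell apart all time series with at most $N$ non-zero increments.

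Over the complex numbers the answer is exactly $N+1$. Our main result is that over the real numbers degree $O(\sqrt{N\log N})$ suffices, in every dimension and with no restriction on the values. An improvement by more than the factor $\sqrt{\log N}$ would improve the best known bound for reconstructing a binary word from its subsequences.
\end{abstract}

\maketitle

\section{Motivation}

Consider a time series $x=(x_0,x_1,\dots,x_L)$ with values in $\F^d$, where $\F$ is a field of characteristic zero. We call two time series \emph{equivalent} if they differ by a translation and by \emph{time warping}, that is, by inserting or deleting immediate repetitions of a value. This happens exactly when they have the same list of non-zero increments $\Delta x_i=x_i-x_{i-1}$.

Diehl, Ebrahimi-Fard and Tapia \cite[Section 4]{DET20} proved that the polynomial functionals respecting this equivalence are, up to a constant term, the linear combinations of the iterated sums
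\begin{equation}\label{eq:sums}
 \sum_{i_1<\dots<i_p}u_1(\Delta x_{i_1})\cdots u_p(\Delta x_{i_p}),
\end{equation}
where the $u_j$ are non-constant monomials. The total degree of \eqref{eq:sums} is its \emph{weight}, and all these sums together form the \textbf{iterated-sums signature} $\ISS(x)$. The full signature separates inequivalent time series. This appears in \cite[Theorem 3.15]{DET22}, and the proof for $d>1$ was completed by Galgano, Harrington and Tolosa \cite{GHT}.

\begin{example}
Take $d=1$ and the lists of increments $(a,b)$ and $(b,a)$, where $a\ne b$ are non-zero. Their signatures agree up to weight $2$. They are separated in weight $3$, by $\sum_{i<j}\Delta x_i(\Delta x_j)^2$.
\end{example}

The number of sums grows exponentially with the weight, so the signature has to be truncated. This raises two questions.
\begin{enumerate}
\item[(A)] Where can we truncate without ever confusing two inequivalent series?
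\item[(B)] Does the answer depend on the field?
\end{enumerate}
Let $s_\F(N)$ be the least $k$ with the following property: two time series in $\F^d$, each with at most $N$ non-zero increments, are equivalent whenever their signatures agree up to weight $k$. This number does not depend on $d$ (Lemma \ref{lem:dim}).

\begin{theorem}\label{thm:main}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] We have $s_\F(N)\le N+1$ for every $\F$, and $s_\C(N)=N+1$.
\item[(ii)] We have $s_\R(N)\le K\sqrt{N\log N}$, where $K$ is an absolute constant.
\end{enumerate}
\end{theorem}

Thus, on real series with at most $N$ non-zero increments, \emph{every} functional that is invariant to time warping and translation, polynomial or not, is a function of the iterated sums of weight $O(\sqrt{N\log N})$. Part (i) is elementary and serves as the benchmark. It shows that a sublinear bound cannot hold over an arbitrary field.

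The closest earlier work concerns words. The \emph{$k$-deck} of a word is the multiset of its subsequences of length $k$. Let $r(N)$ be the least $k$ for which the $k$-deck determines every word of length $N$. Scott \cite{Sc} proved $r(N)=O(\sqrt{N\log N})$. The best known bounds are
\[
 e^{\Omega(\sqrt{\log N})}\le r(N)\le O(\sqrt N),
\]
due to Dud\'ik and Schulman \cite{DS} and to Krasikov and Roditty \cite{KR}; see \cite{AAH} for a recent account.

If the increments take $q$ different non-zero values, the indicator of each value is a polynomial of degree $q$ without constant term. So \cite{KR} gives separation in weight $O(q\sqrt N)$, which is no better than (i) once $q\ge\sqrt N$. Part (ii) removes the dependence on $q$. We are not aware of an earlier sublinear bound for arbitrary real increments.

\begin{remark}\label{rmk:deck}
Read a binary word as a list of increments in $\{1,2\}$. Its $k$-deck determines its signature up to weight $k$, so $s_\R(N)\ge r(N)$. A bound $s_\R(N)=o(\sqrt N)$ would therefore improve on \cite{KR}. We do not determine the true order of $s_\R(N)$.
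\end{remark}

Here is the idea of the proof of (ii). If two series have the same truncated signature, a signed count of their time points annihilates all polynomials of low degree. This forces windows of consecutive increments to lie on algebraic curves. We follow one such curve forward in time, and record the signed count as the residues of differentials on it. When the continuation branches we take the smaller branch, which can happen only logarithmically often. Eventually the curve is mapped to itself by a time shift, and the shift preserves one of the differentials. It then has a periodic real point. This is impossible, because the sum of the squared increments increases with time.

The use of residues to express dependence between points comes from the Cayley--Bacharach theorem \cite{GH}. The passage from slow growth to periodicity is in the spirit of Morse and Hedlund \cite{MH}.

Section \ref{sec:iss} fixes notation and proves (i). Section \ref{sec:dim} establishes dimension estimates for a minimal counterexample to (ii). Section \ref{sec:sheets} introduces the curves and their differentials, and Section \ref{sec:periodic} completes the proof.

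\section{Iterated-sums signatures}\label{sec:iss}

\begin{lemma}\label{lem:dim}
The number $s_\F(N)$ is the same for all $d\ge1$.
\end{lemma}

\begin{proof}
A pair of series in $\F$ can be placed on a coordinate axis of $\F^d$. Conversely, given two inequivalent series in $\F^d$, choose a linear form that is injective on the finite set consisting of $0$ and all their increments. The images are inequivalent. Their iterated sums are linear combinations of iterated sums of the same weight of the original series.
\end{proof}

From now on $d=1$, and a series is identified with its list $y=(y_1,\dots,y_N)$ of non-zero increments. We use words $w=[a_1]\cdots[a_p]$ in positive integers. Such a word has length $p$ and weight $|w|=a_1+\dots+a_p$, and $e$ denotes the empty word. Put
\[
 \langle w,\ISS(y)\rangle=\sum_{i_1<\dots<i_p}y_{i_1}^{a_1}\cdots y_{i_p}^{a_p}.
\]
We need two facts from \cite[Theorem 3.4]{DET20}. By \textbf{Chen's property},
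\[
 \ISS(y)=S(y_1)\cdots S(y_N),\qquad S(u)\coloneqq e+\sum_{a\ge1}u^a[a],
\]
with the concatenation product. By the \textbf{quasi-shuffle identity}, a product of coefficients of weights $i$ and $j$ is a fixed linear combination of coefficients of weight $i+j$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Suppose $y$ has $n\le N$ entries. Then $n$ is the largest $j\le N$ for which $\langle[1]^j,\ISS(y)\rangle\ne0$, and
\[
 y_i=\frac{\langle[1]^{i-1}[2][1]^{n-i},\ISS(y)\rangle}{\langle[1]^n,\ISS(y)\rangle}.
\]
So weight $N+1$ suffices.

Let $\zeta\in\C$ be a primitive $N$-th root of unity. Let $Z$ and $Z'$ be the signatures of the distinct lists $(\zeta,\dots,\zeta^N)$ and $(\zeta^2,\dots,\zeta^{N+1})$, and write $Z_j$ for the part of weight $j$. By homogeneity $Z'_j=\zeta^jZ_j$, and by Chen's property $Z'=S(\zeta)^{-1}ZS(\zeta)$.

Let $j\ge1$ be least with $Z_j\ne0$. Then $j\le N$, since $\langle[N],Z\rangle=N$. Conjugation does not change the part of weight $j$, so $\zeta^j=1$ and $j=N$. Hence $Z$ and $Z'$ agree up to weight $N$.
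\end{proof}

The special role of this evaluation at roots of unity is familiar from Klyachko's Lie idempotent; compare \cite[Section 5]{GKL}.

\section{Dimension estimates}\label{sec:dim}

Let $L(k)$ be the least value of $N+N'$ for which there are two different lists of non-zero real numbers, of lengths $N$ and $N'$, whose signatures agree up to weight $k$. Theorem \ref{thm:main}(ii) follows from the next statement, by taking $K$ so large that $ck^2/\log k>2N$ for $k=\lfloor K\sqrt{N\log N}\rfloor$.

\begin{theorem}\label{thm:L}
There is an absolute constant $c>0$ such that $L(k)\ge ck^2/\log k$ for all $k\ge2$.
\end{theorem}

The proof occupies the rest of the paper. Let $k$ be the least integer for which the bound fails, and fix a pair $y,y'$ with $M\coloneqq N+N'=L(k)$. Put
\[
 k_0=\lceil3k/4\rceil,\qquad \delta=\lceil35M/k\rceil,\qquad m=1000\,\delta .
\]
The constants $c_0,c_1,\dots$ and those implied by $O(\cdot)$ are absolute and do not depend on $c$, which is chosen last. Since $1\le M<ck^2/\log k$, a small $c$ makes $k$ as large, and $m(\log k)/k$ as small, as we please.

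\subsection{Time points}

Both lists are non-empty, because their sums of squares agree. Their first entries differ, and so do their last entries. Otherwise Chen's property would allow us to cancel an entry.

Let $\cT=\{0,\dots,N-1\}\sqcup\{0,\dots,N'-1\}$. For $v\in\cT$ we write $v+i$ for the position $i$ steps later in the same list. Let $Z_v$ be the signature of the first $v$ entries of that list, and let $y(v)$ be the next entry. Put $\varepsilon(v)=1$ on the first list and $\varepsilon(v)=-1$ on the second. The function
\[
 \tau(v)\coloneqq\langle[2],Z_v\rangle
\]
is strictly increasing along each list, so it takes each value at most twice. It vanishes only at the two \emph{initial} points.

Let $\cV_n$ be the complex span of the words of weight at most $n$. An element $F\in\cV_n$ gives the function $F(v)=\langle F,Z_v\rangle$ on $\cT$. We multiply by the quasi-shuffle product, so that $\cV_i\cV_j\subset\cV_{i+j}$ and evaluation is multiplicative. We identify $\tau$ with $[2]$. Let
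\[
 \cE_n=\bigoplus_{a=0}^nY^a\,\cV_{n-a},
\]
where the variable $Y$ is evaluated at $v$ as $y(v)$. The images of $\cV_n$ and $\cE_n$ in $\C^\cT$ are denoted by $V_n\subset E_n$.

Define a linear map $T\colon\cV_n\to\cE_n$ by $Te=e$ and $T(w[a])=w[a]+Y^aw$. Then $(TF)(v)=\langle F,Z_{v+1}\rangle$. Summing $T(w[a])-w[a]$ along each list gives the coefficient of $w[a]$ in its signature. Therefore
\begin{equation}\label{eq:dep}
 \sum_{v\in\cT}\varepsilon(v)\,y(v)f(v)=0\qquad\text{for all }f\in\cE_{k-1}.
\end{equation}

\begin{lemma}\label{lem:sep}
Two distinct non-initial points with the same value of $\tau$ are separated by an element of $\cV_{k_0}$.
\end{lemma}

\begin{proof}
The two points lie in different lists. If they are not separated, cut the lists there. By Chen's property both the two prefixes and the two suffixes have signatures that agree up to weight $k_0$. The prefixes are different, and so are the suffixes. Hence $M\ge2L(k_0)\ge2ck_0^2/\log k_0>ck^2/\log k$, a contradiction.
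\end{proof}

\subsection{Relations of low weight}

For subspaces $X,X'\subset\C^\cT$, let $XX'$ be the span of their pointwise products, and let $\St(X)=\{f:fX\subset X\}$. Mirandola and Z\'emor \cite[Theorem 3.3]{MZ} proved the following version of Kneser's theorem, for non-zero $X$ and $X'$:
\begin{equation}\label{eq:kneser}
 \dim XX'\ge\dim X+\dim X'-\dim\St(XX').
\end{equation}

\begin{lemma}\label{lem:growth}
We have $M\ge k/15$, and $\dim E_n\le\delta n$ for $1\le n\le k/10$.
\end{lemma}

\begin{proof}
Let $X$ be a subspace with $1\in X\subset E_{\lfloor k/10\rfloor}$. Then $\St(X)$ is a unital subalgebra contained in $X$, so it is spanned by the indicators of the blocks of a partition of $\cT$.

Let $I$ be a block and $v\in I$. There is $f\in\cE_{k_0+2|I|}$ that is non-zero at $v$ and vanishes on the rest of $I$. Indeed, a polynomial in $\tau$ removes all other points but at most one. That point is removed by Lemma \ref{lem:sep}, or by a linear function of $Y$ if it is initial. Applying \eqref{eq:dep} to $1_If$ shows that $k/10+k_0+2|I|\ge k$. Hence $|I|\ge k/15$. This gives $M\ge k/15$ and $\dim\St(X)\le15M/k$.

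Let $j=\lfloor k/(10n)\rfloor\ge k/(20n)$. Repeated use of \eqref{eq:kneser} gives
\[
 M\ge\dim(E_n)^j\ge j\,(\dim E_n-15M/k),
\]
and so $\dim E_n\le35Mn/k$.
\end{proof}

Put $\df_n=\dim E_n-\dim V_n$. The next lemma says that the next increment can be expressed through the signature of the past, at the cost of a small denominator.

\begin{lemma}\label{lem:defect}
We have $\df_n\le\dim V_{n+1}-\dim V_n+2$. If $\df_n\le r\le n/2$, then there is a non-zero polynomial $p$ of degree at most $r$ such that $p(\tau)E_{n-2r}\subset V_{n+2r}$.
\end{lemma}

\begin{proof}
The linear map $Y^aw\mapsto w[a+1]$ sends $f\in\cE_n$ to an element $F\in\cV_{n+1}$ with $TF-F=Yf$. If $F$ vanishes on $\cT$, then $f$ vanishes on $\cT$ except possibly at the last point of each list. So $\dim E_n\le\dim V_{n+1}+2$.

Let $U=E_{n-2r}$. The images of $\sum_{l<i}\tau^lU$ in $E_n/V_n$, for $0\le i\le r+1$, form an increasing chain, and two consecutive ones coincide. So there is a subspace $X\subset E_n$ with $U\subset X+V_n$ and $\tau X\subset X+V_n$. Replacing $X$ by a complement of $X\cap V_n$, we may assume $\dim X\le r$.

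Modulo $V_n$, multiplication by $\tau$ is an endomorphism of $X$. Let $p$ be its characteristic polynomial. By the Cayley--Hamilton theorem, $p(\tau)X\subset\sum_{l<r}\tau^lV_n\subset V_{n+2r}$. Also $p(\tau)V_n\subset V_{n+2r}$.
\end{proof}

Call $n$ \textbf{good} if $\df_n\le m$ and $\df_{n+3m}\le m$.

\begin{lemma}\label{lem:relations}
\leavevmode
\begin{enumerate}
\item[(a)] There is a squarefree polynomial $P(t,Y)=\sum_{a=0}^bP_a(t)Y^a$, with $b\ge1$ and $P_0,P_b\ne0$, such that $P(\tau,Y)$ vanishes on $\cT$. Each of its monomials $t^iY^a$ has $2i+a\le4\delta$.
\item[(b)] There are a non-zero polynomial $p$ of degree at most $m$ and elements $H_0,\dots,H_b\in\cV_m$ such that $p(\tau)Y^a=H_a$ on $\cT$.
\item[(c)] At most $k/100$ integers in $[0,k]$ are not good. For good $n$ there is a non-zero polynomial $q$ of degree at most $m$ such that $q(\tau)E_{n+m}\subset V_{n+5m}$.
\end{enumerate}
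\end{lemma}

\begin{proof}
(a) There are $(2\delta+1)^2>\dim E_{4\delta}$ such monomials, so a relation exists. Remove its repeated factors and any factor $Y$. The result involves $Y$, because $\tau$ takes at least $M/2>2\delta$ values.

(b) By Lemmas \ref{lem:growth} and \ref{lem:defect}, the sum of $\df_n$ over $20\delta\le n<40\delta$ is at most $40\delta^2+40\delta$. So one of these $n$ has $\df_n\le4\delta$. Apply Lemma \ref{lem:defect} with $r=4\delta$.

(c) The sum of $\df_n$ over $n\le k+3m$ is at most $M+3k$. So at most $2(M+3k)/m\le k/100$ integers in $[0,k]$ are not good. For the last claim, apply Lemma \ref{lem:defect} at $n+3m$ with $r=m$.
\end{proof}

\section{Sheets}\label{sec:sheets}

A \emph{curve} is a compact connected Riemann surface, and $\Omega(C)$ is the space of meromorphic differentials on $C$. Divisors may have coefficients in $\frac12\mathbb Z$. For $v\in\cT$ with $v+\ell\in\cT$, the \emph{window} of length $\ell$ at $v$ is
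\[
 W_\ell(v)=\bigl(\tau(v),y(v),\dots,y(v+\ell-1)\bigr).
\]

\begin{definition}
A \textbf{sheet} of length $\ell$ and level $n\le k$ consists of the following data.
\begin{itemize}
\item A curve $C$ of genus $g$, with meromorphic functions $\psi=(t_0,\eta_1,\dots,\eta_\ell)$ that generate its function field, where $t_0$ is non-constant.
\item A set $A\subset\cT$, an effective divisor $B$ and a number $R$.
\item A linear map $\lambda\colon\cV_n\to\Omega(C)$.
\end{itemize}
Let $D$ be the least effective divisor with $\dv t_0\ge-2D$ and $\dv\eta_i\ge-D$ for all $i$, and put $\rho=\deg D\ge\frac12$. We require:
\begin{enumerate}
\item[(S1)] For $v\in A$, the point $v+\ell$ is in $\cT$ and is not initial. There is exactly one $z_v\in C$ with $\psi(z_v)=W_\ell(v)$, and $z_v$ is outside the support of $B$. We write $\bA$ for the sum of the distinct points $z_v$.
\item[(S2)] At most $R$ points $v\notin A$ with $v+\ell\in\cT$ have $W_\ell(v)\in\psi(C)$.
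\item[(S3)] For $j\le n$, $F\in\cV_j$ and each point $z$ of $\bA$,
\[
 \dv\lambda(F)\ge(k-j)D-B-\bA,\qquad
 \res_z\lambda(F)=\sum_{v\in A,\ z_v=z}\varepsilon(v)F(v+\ell).
\]
\end{enumerate}
The \textbf{slack} of the sheet is $\sigma=(k-n)\rho-\deg B-R-2g$.
\end{definition}

We write $t_i=t_0+\eta_1^2+\dots+\eta_i^2$, so that $t_i(z_v)=\tau(v+i)$ and $\dv t_i\ge-2D$. At most two elements of $A$ share a point $z_v$. Lowering the level by $i$, that is, restricting $\lambda$ to $\cV_{n-i}$, raises the slack by $i\rho$.

\begin{lemma}\label{lem:count}
Consider a sheet with $n\ge0.98k$ and $\sigma\ge0$.
\begin{enumerate}
\item[(a)] If $F\in\cV_{k_0}$ and $\lambda(F)\ne0$, then at least $k\rho/5$ points of $\bA$ are poles of $\lambda(F)$. Moreover, $A\ne\emptyset$ if and only if $\lambda$ is non-zero on $\cV_{k_0}$. In that case $|A|\ge k\rho/5$.
\item[(b)] Let $G$ be an effective integral divisor with $2\deg G\le\sigma$. Suppose that $\omega\in\Omega(C)$ satisfies $\dv\omega\ge(k-n)D-B-\bA-G$, and that its residues vanish at the points of $\bA$ outside $G$. Then $\omega=0$.
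\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero differential has a divisor of degree $2g-2$. In (a), the number of poles on $\bA$ is therefore at least
\[
 (k-k_0)\rho-\deg B-2g\ge(n-k_0)\rho\ge k\rho/5.
\]
If $v\in A$, then Lemma \ref{lem:sep} gives $F\in\cV_{k_0}$ with $\res_{z_v}\lambda(F)\ne0$. This proves (a). In (b) we have $\dv\omega\ge(k-n)D-B-2G$, and the right-hand side has degree at least $2g$.
\end{proof}

\subsection{Transport and new poles}

Let $\lambda\colon\cV_n\to\Omega(C)$ be linear and let $\xi$ be a meromorphic function. Define
\[
 \lambda^\xi\colon\cE_n\to\Omega(C),\qquad
 \lambda^\xi\Bigl(\sum_aY^aF_a\Bigr)=\sum_a\xi^a\lambda(F_a).
\]
Then $\lambda^\xi\circ T$ is the result of moving $\lambda$ one step forward with the increment $\xi$. We call $(\lambda,\xi)$ \emph{consistent at level} $n_*\le n$ if $\lambda^\xi(f)=0$ for every $f\in\cE_{n_*}$ that vanishes on $\cT$.

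New increments may have new poles. The next lemma shows that consistency forces $\lambda$ to vanish at these poles, with a loss that depends only additively on the number of steps.

\begin{lemma}\label{lem:poles}
Let $n_*$ be good, with $n_*\le n\le k$. Let $\lambda_0\colon\cV_n\to\Omega(C)$ be linear, and let $\lambda_i=\lambda_{i-1}^{\xi_i}\circ T$ for $1\le i\le s$, where each $(\lambda_{i-1},\xi_i)$ is consistent at level $n_*$. Suppose that
\[
 \dv\lambda_0(F)\ge(k-j)D-B\qquad(j\le n,\ F\in\cV_j)
\]
for some effective divisors $D$ and $B$. Let $D'$ be the maximum of $D$ and the pole divisors of the $\xi_i$. Then, for the same $j$ and $F$,
\[
 \dv\lambda_s(F)\ge(k-j)D'-B-(k-n_*)(D'-D)-(2m+s)D'.
\]
\end{lemma}

\begin{proof}
A bound of this form passes from $\lambda_{i-1}$ to $\lambda_i$, because $\dv\xi_i\ge-D'$. So it suffices to prove it for $\lambda_0$. Fix $z\in C$. The bound at $z$ follows from the hypothesis unless $j\le n_*$ and $\vartheta\coloneqq D'(z)>D(z)$, which we now assume. For $\theta\ge0$ put
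\[
 \Gamma_\theta(\lambda)=\min_{|w|\le n_*}\bigl(\ord_z\lambda(w)-(n_*-|w|)\theta\bigr).
\]
Since $\Gamma_0(\lambda_0)\ge(k-n_*)D(z)-B(z)$, it is enough to prove
\begin{equation}\label{eq:tilt}
 \Gamma_\vartheta(\lambda_0)\ge\Gamma_0(\lambda_0)-(2m+s)\vartheta.
\end{equation}
We may assume that $\lambda_0$ is non-zero on $\cV_{n_*}$. The recursion
\begin{equation}\label{eq:rec}
 \lambda_i(w[a])=\lambda_{i-1}(w[a])+\xi_i^a\lambda_{i-1}(w)
\end{equation}
is triangular. It shows that $\Gamma_\theta(\lambda_i)=\Gamma_\theta(\lambda_{i-1})$ whenever $\xi_i$ has pole order at most $\theta$ at $z$.

Let $\xi_i$ be the first function with pole order $\vartheta$. Let $\theta<\vartheta$ be the largest pole order of the earlier ones, or $0$ if none has a pole. Put $\mu=\lambda_{i-1}$ and $\Gamma=\Gamma_\theta(\mu)=\Gamma_\theta(\lambda_0)$.

All differentials in $\mu(\cV_{n_*})$ have order at least $\Gamma$ at $z$. By consistency, elements of $\cE_{n_*}$ whose images under $\mu^{\xi_i}$ have distinct orders below $\Gamma$ are linearly independent in $E_{n_*}/V_{n_*}$. Hence
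\begin{equation}\label{eq:few}
 \text{at most $m$ orders below $\Gamma$ occur in }\mu^{\xi_i}(\cE_{n_*}).
\end{equation}

Let $w$ attain $\Gamma_\vartheta(\mu)$. The orders of $\mu^{\xi_i}(Y^aw)$, for $0\le a\le n_*-|w|$, decrease in steps of $\vartheta$ from a value at least $\Gamma$ down to $\Gamma_\vartheta(\mu)$. So \eqref{eq:few} gives
\[
 \Gamma_\vartheta(\lambda_0)=\Gamma_\vartheta(\mu)\ge\Gamma-m\vartheta.
\]

It remains to show that $\Gamma\ge\Gamma_0(\lambda_0)-(m+s)\theta$. This is clear if $\theta=0$, so let $\theta>0$. Take a local coordinate $\zeta$ at $z$. For $l<i$ define
\[
 K_l=\sum_{|w|\le n_*}\Bigl(\text{coefficient of }\zeta^{\Gamma+(n_*-|w|)\theta}\,d\zeta\text{ in }\lambda_l(w)\Bigr)\,w .
\]
By \eqref{eq:rec} we have, up to weight $n_*$,
\[
 K_{i-1}=K_0\,S(\alpha_1)\cdots S(\alpha_h).
\]
Here $\alpha_1,\dots,\alpha_h$ are the non-zero coefficients of $\zeta^{-\theta}$ in $\xi_1,\dots,\xi_{i-1}$, in order, and $1\le h\le s$.

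Let $u$ be a word of greatest length that occurs in $K_0\ne0$. For every $a\ge1$, the coefficient of $u[1]^{h-1}[a]$ in the product is
\[
 \langle u,K_0\rangle\,\alpha_1\cdots\alpha_{h-1}\alpha_h^a\ne0,
\]
because the factors $S(\alpha_l)$ supply at most $h$ letters. So for each $j'$ with $|u|+s\le j'<n_*$ there is a word $w$ of weight $j'$ with $\ord_z\mu(w)=\Gamma+(n_*-j')\theta$. Then $\mu^{\xi_i}(Y^{n_*-j'}w)$ has order $\Gamma-(n_*-j')(\vartheta-\theta)$. These orders are distinct and below $\Gamma$, so \eqref{eq:few} gives $n_*-|u|\le m+s$. Therefore
\[
 \Gamma=\ord_z\lambda_0(u)-(n_*-|u|)\theta\ge\Gamma_0(\lambda_0)-(m+s)\theta,
\]
and \eqref{eq:tilt} follows.
\end{proof}

\subsection{Adding one increment}

We use Castelnuovo's inequality \cite[Theorem 3.11.3]{St} in the following form. Let $\pi\colon C'\to C$ be a non-constant map of curves of genera $g'$ and $g$. If a non-constant function $\eta$ generates the function field of $C'$ over that of $C$, then
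\begin{equation}\label{eq:cast}
 g'\le g\deg\pi+(\deg\pi-1)(\deg\eta-1).
\end{equation}

\begin{lemma}\label{lem:step}
There is a constant $c_1$, and for each $c_0>0$ a constant $c_2$, with the following property. Let $n_*\ge0.98k+c_2m$ be good, and let $q$ be the polynomial of Lemma \ref{lem:relations}(c) for $n_*$. Consider a sheet of level $n=n_*+5m$ with $A\ne\emptyset$ and $\sigma\ge c_1m\rho$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a sheet of level $n_*-c_2m$ with $A'\ne\emptyset$, slack at least $c_0m\rho'$, and $|A'|/\rho'\le\frac12|A|/\rho$.
\item[(b)] There is a meromorphic function $\eta$ on $C$ such that $(\lambda,\eta)$ is consistent at level $n_*$, and $\eta(z_v)=y(v+\ell)$ for every $v\in A$ with $q(\tau(v+\ell))\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t_\ell$. This function has degree at most $2\rho$. It is non-constant, since it takes at least $|A|/2$ values.

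\emph{Step 1: extending $\lambda$.} For $f\in\cE_{n_*+m}$, choose $F_f\in\cV_n$ equal to $q(\tau)f$ on $\cT$, depending linearly on the restriction of $f$ to $\cT$. Put $\Lambda(f)=\lambda(F_f)/q(t)$. Then $\Lambda(f)=0$ if $f$ vanishes on $\cT$. At each point $z$ of $\bA$ with $q(t(z))\ne0$, the differential $\Lambda(f)$ has at most a simple pole, with residue $\sum_{z_v=z}\varepsilon(v)f(v+\ell)$.

For $F\in\cV_{n_*}$, $f\in\cE_{n_*}$ and $0\le a\le b$ we have
\begin{equation}\label{eq:ids}
 \Lambda(F)=\lambda(F),\qquad
 \Lambda(Y^aF)=\frac{\lambda(H_aF)}{p(t)},\qquad
 \sum_{i=0}^bP_i(t)\Lambda(Y^if)=0.
\end{equation}
Indeed, in each case the two sides have the same residues on $\bA$ away from the zeros of $p(t)q(t)$. These zeros and the poles of the $P_i(t)$ are bounded by a divisor of degree $O(m)\rho$. So Lemma \ref{lem:count}(b) applies if $c_1$ is large enough.

\emph{Step 2: the branches.} The polynomial $P(t,Y)$ is separable over the function field of $C$. Each of its irreducible factors gives a \emph{branch}: a map $\pi\colon C'\to C$ of degree at most $b$, with a root $\eta$ that generates the function field of $C'$ over that of $C$. Let $D'$ be the maximum of $\pi^*D$ and the pole divisor of $\eta$, and let $\rho'=\deg D'\ge\rho\deg\pi$. On $C'$ define
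\[
 \sum_{a<b}h_aY^a=\frac{P(t,Y)}{(Y-\eta)\,\partial_YP(t,\eta)},\qquad
 \Lambda'(f)=\sum_{a<b}h_a\,\pi^*\Lambda(Y^af)\quad(f\in\cE_{n_*}).
\]
The last identity in \eqref{eq:ids} gives $\Lambda'(Yf)=\eta\Lambda'(f)$ for $f\in\cE_{n_*-1}$. Thus, if $\lambda'$ is the restriction of $\Lambda'$ to $\cV_{n_*}$, then $\Lambda'=(\lambda')^\eta$, and $(\lambda',\eta)$ is consistent at level $n_*$. By Lagrange interpolation,
\begin{equation}\label{eq:trace}
 \Lambda(f)=\sum_{\text{branches}}\Tr_{C'/C}\Lambda'(f)\qquad(f\in\cE_{n_*}).
\end{equation}

\emph{Step 3: each branch carries a sheet.} Call a point of $C'$ over $\bA$ \emph{bad} if it is in the support of $D'$, or is a zero of $p(t)\,\partial_YP(t,\eta)$, or lies over some $z_v$ with $v+\ell+1\notin\cT$. There are $O(m)\rho'$ bad points. Let $A'$ be the set of $v\in A$ for which there is a point $z'_v$ over $z_v$ that is not bad and has $\eta(z'_v)=y(v+\ell)$.

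At a point $z'$ over $z\in\bA$ that is not bad, $\eta(z')$ is a simple root of $P(t(z),Y)$. Hence $\pi$ is unramified at $z'$, and no other point over $z$, on any branch, has the same value of $\eta$. In particular the sets $A'$ of different branches are disjoint.

If $z_v=z$, then $y(v+\ell)$ is a root of $P(t(z),Y)$. So $\sum_ah_a(z')\,y(v+\ell)^a$ equals $1$ if $y(v+\ell)=\eta(z')$, and $0$ otherwise. By the middle identity in \eqref{eq:ids}, $\lambda'(F)$ therefore has at most a simple pole at $z'$, with residue
\[
 \sum_{v\in A',\ z'_v=z'}\varepsilon(v)F(v+\ell).
\]
The pull-back of a differential with a simple pole has only simple poles over it. The same identity and (S3) thus give, for $F\in\cV_j$ with $j\le n_*$,
\[
 \dv\lambda'(F)\ge(k-j)\pi^*D-\pi^*B-G-\bA'.
\]
Here $G$ is the sum of $2mD'$, the zero divisor of $p(t)\,\partial_YP(t,\eta)$, and the bad points. Its degree is $O(m)\rho'$.

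Apply Lemma \ref{lem:poles} with $s=1$. It shows that $\Lambda'\circ T$ satisfies (S3), for length $\ell+1$ and level $n_*$, with the functions $(\psi\circ\pi,\eta)$ and
\[
 B'=\pi^*B+G+(k-n_*)(D'-\pi^*D)+(2m+1)D'.
\]
Condition (S1) holds by the above. If $v\in A\setminus A'$ and $W_{\ell+1}(v)$ is attained at a point of $C'$, that point is bad. So (S2) holds with $R'=R+O(m)\rho'$.

We have $g'\le g\deg\pi+m\rho'$, by \eqref{eq:cast} if $\eta$ is non-constant and because $C'=C$ otherwise. The slack of the new sheet is therefore at least $\sigma\deg\pi-O(m)\rho'$. Lowering the level by $c_2m$, for a suitable $c_2$, makes it at least $c_0m\rho'$.

\emph{Step 4: the alternative.} Call a branch \emph{live} if $A'\ne\emptyset$. If two branches are live, one of them has $|A'|\le|A|/2$. If a live branch has $\deg\pi\ge2$, then $\rho'\ge2\rho$. In both cases (a) holds.

On a branch that is not live, Lemma \ref{lem:count}(a) shows that $\Lambda'\circ T$ vanishes on $\cV_{k_0}$. By \eqref{eq:rec}, so does $\lambda'$. Since $\lambda$ does not vanish on $\cV_{k_0}$, \eqref{eq:trace} shows that some branch is live.

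So we may assume that exactly one branch is live and that it has $C'=C$. Then \eqref{eq:trace} gives $\Lambda(YF)=\eta\Lambda(F)$ for $F\in\cV_{k_0}$. Let $v\in A$ have $q(\tau(v+\ell))\ne0$. By Lemma \ref{lem:sep}, choose $F\in\cV_{k_0}$ so that $v$, and only $v$, contributes to the residue at $z_v$. Comparing residues shows that $\eta$ is finite at $z_v$, with value $y(v+\ell)$.

Finally, $P(t,\eta)=0$ implies $\deg\eta\le m\deg t\le2m\rho$. Lemma \ref{lem:count}(b) now gives $\Lambda(Yf)=\eta\Lambda(f)$ for all $f\in\cE_{n_*-1}$, again if $c_1$ is large enough. Hence $\lambda^\eta=\Lambda$ on $\cE_{n_*}$, and (b) holds.
\end{proof}

\section{Periodicity}\label{sec:periodic}

We first show that a sheet cannot overlap its own time shift in many points.

\begin{lemma}\label{lem:period}
Let $\Sigma$ be a sheet of length $\ell$, and let $\Sigma_r$ be a sheet of length $\ell+r$ with $r\ge1$. Mark the data of $\Sigma_r$ by the index $r$. Suppose that:
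\begin{itemize}
\item both have the same curve $C$, the same level $n\ge0.98k$ and non-negative slack;
\item $\psi_r=(\psi,\eta_{\ell+1},\dots,\eta_{\ell+r})$, and $\lambda_r$ is obtained from $\lambda$ by moving forward with the increments $\eta_{\ell+1},\dots,\eta_{\ell+r}$;
\item $A_r\subset A$, $R_r=R+|A\setminus A_r|$ and $\rho_r\le\frac32\rho$.
\end{itemize}
Then the set $X_r=\{v\in A_r:v+r\in A\}$ has at most $12\rho^2$ elements.
\end{lemma}

\begin{proof}
Suppose not. We use B\'ezout's bound: two distinct irreducible algebraic curves in affine space have at most as many common points as the product of their degrees.

\emph{The shift is an automorphism.} Put $\psi^+=(t_r,\eta_{r+1},\dots,\eta_{r+\ell})$. For $v\in A_r$ we have $\psi^+(z_v)=W_\ell(v+r)$. The images of $\psi$ and $\psi^+$ have degrees at most $2\rho$ and $3\rho$, and they share at least $|X_r|/2>6\rho^2$ points. So they have the same closure.

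Since $\psi$ is birational onto its image, $\psi^+=\psi\circ\varphi$ for a non-constant holomorphic map $\varphi\colon C\to C$. Then $\varphi^*D\le D_r$. As $\rho_r<2\rho$, the map $\varphi$ has degree one.

\emph{It preserves a differential.} Let $v\in A_r$. By (S2), $v+r\in A$ with at most $R$ exceptions, and then $z_{v+r}=\varphi(z_v)$ by (S1). It follows that at most $R+|A\setminus A_r|=R_r$ elements of $A$ are not in $A_r+r$. Hence, for all $z\in C$ with at most $R+R_r$ exceptions,
\[
 \{v+r:v\in A_r,\ z_v=z\}=\{u\in A:z_u=\varphi(z)\}.
\]
Let $G$ be the sum of the exceptional points, and let $F\in\cV_{k_0}$. Outside $G$, the residues of $\lambda_r(F)$ and $\varphi^*\lambda(F)$ prescribed by (S3) cancel. So
\[
 \dv\bigl(\lambda_r(F)-\varphi^*\lambda(F)\bigr)\ge(k-k_0)\varphi^*D-B_r-\varphi^*B-G.
\]
The slacks are non-negative, so $\deg B+R+2g\le0.02k\rho$ and $\deg B_r+R_r\le0.03k\rho$. The right-hand side therefore has degree greater than $2g$. Thus $\lambda_r(F)=\varphi^*\lambda(F)$.

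By Lemma \ref{lem:count}(a), $\lambda$ is non-zero on $\cV_{k_0}$. Let $w$ be a word of least weight with $\omega\coloneqq\lambda(w)\ne0$. Then \eqref{eq:rec} gives $\lambda_r(w)=\omega$, and hence $\varphi^*\omega=\omega$. By Lemma \ref{lem:count}(a) for $\Sigma_r$, some $z_v$ with $v\in A_r$ is a pole of $\omega$. Since $\varphi$ permutes the finitely many poles, $\varphi^j(z_v)=z_v$ for some $j\ge1$.

\emph{This contradicts reality.} We have $\rho\le5M/k\le m$. The image of $\psi_r$ has degree at most $3\rho$ and contains at least $k\rho/10>9\rho^2$ real points. So its closure equals its complex conjugate. Conjugation therefore lifts to an antiholomorphic involution $\iota$ of $C$ with $\psi_r\circ\iota=\overline{\psi_r}$.

This involution commutes with $\varphi$, because $\psi\circ\varphi=\psi^+$. It fixes $z_v$ by (S1), so its fixed set contains an arc through $z_v$. Since $t_0\circ\varphi=t_r$, on this arc we have, away from finitely many points,
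\[
 t_0\circ\varphi^j-t_0=\sum_{i=0}^{j-1}\sum_{a=1}^r(\eta_a\circ\varphi^i)^2\ge\eta_1^2 .
\]
As the point tends to $z_v$, the left-hand side tends to $0$ and the right-hand side tends to $y(v)^2>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:phase}
There are constants $c_0$ and $c_4$ with the following property. Let $n_*\ge0.98k+c_4m$ be good. Consider a sheet of level $n=n_*+5m$ with $A\ne\emptyset$ and $\sigma\ge c_0m\rho$. Then there is a sheet of level between $n_*-c_4m$ and $n$, with $A'\ne\emptyset$, slack at least $c_0m\rho'$, and
\[
 |A'|/\rho'\le\tfrac23\,|A|/\rho .
\]
\end{lemma}

\begin{proof}
Put $s_0=\lceil40M/(k\rho)\rceil\le m$. Then
\begin{equation}\label{eq:s0}
 12\rho^2(s_0-1)\le m\rho .
\end{equation}
Starting from the given sheet $\Sigma_0$, we try to construct sheets $\Sigma_1,\dots,\Sigma_{s_0}$ on the same curve and of the same level. Each $\Sigma_r$ is to be related to $\Sigma_0$ as in Lemma \ref{lem:period}, with $A_r\ne\emptyset$ and slack at least $c_1m\rho_r$. The sets $A_r$ will decrease.

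Suppose that $\Sigma_0,\dots,\Sigma_{s-1}$ have been constructed, and apply Lemma \ref{lem:step} to $\Sigma_{s-1}$. In case (a) we are done. In case (b) we obtain a function $\eta_{\ell+s}$, and we put $\lambda_s=\lambda_{s-1}^{\eta_{\ell+s}}\circ T$.

Call $u\in\cT$ \emph{special} if $q(\tau(u))=0$ or $u+1\notin\cT$. There are at most $2m+2$ special points. Say that $v\in A_{s-1}$ \emph{drops out at} $u=v+\ell+s-1$ if $u$ is special. Obtain $A_s$ from $A_{s-1}$ by removing each such $v$, together with any other element that has the same point $z_v$.

We count the elements that have dropped out so far. Fix a special point $u$, and let $v$ be the earliest element that dropped out at $u$. Any other one has the form $v+r$ with $0<r<s$, and $v\in A_r$ because $v$ survived until it reached $u$. Thus $v\in X_r$. By Lemma \ref{lem:period} and \eqref{eq:s0},
\[
 |A\setminus A_s|\le2\Bigl(2m+2+\sum_{0<r<s}|X_r|\Bigr)=O(m)\rho .
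\]
In particular $A_s\ne\emptyset$, since $|A|\ge k\rho/5$.

Apply Lemma \ref{lem:poles} to all $s$ steps at once, starting from $\Sigma_0$. It shows that $\Sigma_s$ is a sheet with
\[
 B_s=B+(k-n_*)(D_s-D)+(2m+s)D_s+(\bA-\bA_s),\qquad R_s=R+|A\setminus A_s| .
\]
The residues are as required, because $\eta_{\ell+i}(z_v)=y(v+\ell+i-1)$ for $v\in A_s$ and $i\le s$. Since $n-n_*=5m$ and $s\le m$, the slack of $\Sigma_s$ is at least $\sigma-c_3m\rho_s$, where $c_3$ does not depend on $c_0$. We now fix
\[
 c_0=\tfrac32(c_1+c_3),\qquad c_4=c_2+c_0+c_3,
\]
taking all constants to be integers and $c_1+c_3$ even.

If $\rho_s>\frac32\rho$, then lowering the level of $\Sigma_s$ by $(c_0+c_3)m$ gives the required sheet. Otherwise the slack of $\Sigma_s$ is at least $c_1m\rho_s$, and the construction continues.

It remains to exclude that we construct $\Sigma_{s_0}$. In that case $|A_{s_0}|\ge k\rho/5$. Divide $\cT$ into intervals of length at most $s_0$, using at most $M/s_0+2\le|A_{s_0}|/4$ intervals. By the Cauchy--Schwarz inequality, at least $|A_{s_0}|$ pairs $v<v+r$ of elements of $A_{s_0}$ lie in a common interval. Each such pair has $0<r<s_0$ and $v\in X_r$. Lemma \ref{lem:period} and \eqref{eq:s0} then give $k\rho/5\le m\rho$, which is false.
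\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
We construct a first sheet, of length $0$. Let $C$ be the Riemann sphere with coordinate $t=t_0$, so that $D=\frac12[\infty]$. Let $A$ consist of the non-initial points $v$ with $P_0(\tau(v))\ne0$. This set is non-empty because $M\ge k/15$, and we may take $R=2m+2$. Put
\[
 \lambda(F)=\frac{dt}{P_0(t)}\sum_{v\in\cT}\frac{\varepsilon(v)P_0(\tau(v))F(v)}{t-\tau(v)} .
\]
The terms of the two initial points cancel, and the residues on $\bA$ are as in (S3).

By Lemma \ref{lem:relations}(a), $P_0(\tau)$ agrees on $\cT$ with an element of $Y\cE_m$. So \eqref{eq:dep} gives
\[
 \sum_{v\in\cT}\varepsilon(v)P_0(\tau(v))\,\tau(v)^iF(v)=0\qquad(F\in\cV_j,\ 2i+j+m<k).
\]
Expanding in powers of $1/t$ shows that $\ord_\infty\lambda(F)\ge(k-j-m)/2-1$. Thus (S3) holds, with $B$ the sum of $m[\infty]$ and the zero divisor of $P_0$. At level $k-(c_0+10)m$ the slack is at least $c_0m\rho$.

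Now repeat the following procedure. Given a sheet of level $n$, let $n_*$ be the largest good integer not exceeding $n-5m$. Lower the level to $n_*+5m$ and apply Lemma \ref{lem:phase}.

The integers skipped in different rounds are distinct and not good, so there are at most $k/100$ of them in total. Apart from these, each round lowers the level by $O(m)$. If $c$ is small enough, we can therefore perform $J=\lceil\log_{3/2}(10k)\rceil$ rounds with all levels above $0.98k+c_4m$.

The ratio $|A|/\rho$ is initially at most $2M<2k^2$. After $J$ rounds it is less than $2k^2(2/3)^J\le k/5$, while $A$ is still non-empty. This contradicts Lemma \ref{lem:count}(a). Theorem \ref{thm:L}, and with it Theorem \ref{thm:main}(ii), is proved.
\end{proof}

\section{Conclusion}

We have obtained the following refinements of the description of time-warping invariants in \cite{DET20}:
\begin{itemize}
\item complex time series with at most $N$ non-zero increments are separated by the invariants of weight at most $N+1$, and this weight is optimal (Section \ref{sec:iss});
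\item for real time series, in any dimension, weight $O(\sqrt{N\log N})$ is enough (Sections \ref{sec:dim}--\ref{sec:periodic}).
\end{itemize}

Several questions remain open.
\begin{itemize}
\item Is $s_\R(N)=O(\sqrt N)$? The logarithm in our bound comes from the number of rounds in the last proof, and we have not been able to remove it.
\item What is the true order of $s_\R(N)$? By Remark \ref{rmk:deck} it is at least $e^{\Omega(\sqrt{\log N})}$, and a bound $o(\sqrt N)$ would be new even for binary words.
\item Our proof uses exact equality of the invariants. It gives neither a reconstruction algorithm nor a stability estimate. Under which assumptions on the increments do these exist at sublinear weight?
\end{itemize}

\end{document}
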